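\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\title{Behrend-type sets for equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how large a subset of $\F_p$ can be if it has only trivial solutions to $aX+bY=(a+b)Z$. Behrend's construction gives size $p^{1-o(1)}$ when $a$ and $b$ are small integers. Haymaker, Tait, and Timmons asked whether size $p^{1-\epsilon}$ can be reached for all coefficients. We prove that it can for all but a bounded number of ratios $b/(a+b)$, where the bound depends only on $\epsilon$, and that for a positive proportion of primes there is no exception at all. For all but $\sqrt p$ ratios we obtain $p\exp(-O(\sqrt{\log p}))$, the shape of Behrend's own bound. The possible exceptions are reductions of finitely many algebraic numbers with no real conjugate. We do not settle these, but we show that they are equivalent to lattice problems such as that of avoiding isosceles right triangles. As an application, every triangle shape, with finitely many exceptions, is avoided by a subset of the $N\times N$ grid of size $N^{2-\epsilon}$.
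\end{abstract}

\section{Introduction}

Let $K$ be a field and let $t\in K\setminus\{0,1\}$. Three elements $x,y,z$ of a vector space over $K$ form a \emph{$t$-triple} if
\begin{equation}\label{eq:triple}
z-x=t(y-x).
\end{equation}
If two of them are equal then all three are, and the triple is called \emph{trivial}. A set is \emph{$t$-free} if all of its $t$-triples are trivial. When $a$, $b$, and $a+b$ are nonzero, the equation $aX+bY=(a+b)Z$ is \eqref{eq:triple} with the \emph{ratio} $t=b/(a+b)$. Thus \eqref{eq:triple} is the general translation-invariant linear equation in three variables. We write $r(q,t)$ for the largest size of a $t$-free subset of $\F_q$.

The ratio $t=1/2$ describes 3-term arithmetic progressions. In 1946, Behrend \cite{Behrend} used the integer points of a high-dimensional sphere to show that $r(p,1/2)\ge p\exp(-O(\sqrt{\log p}))$. Only the implied constant has been improved since \cite{EHPS}. His sets are behind the Ruzsa--Szemer\'edi construction \cite{RS} and many later lower bounds in extremal combinatorics, coding theory, and property testing. These applications often call for other coefficients. The construction adapts when the coefficients are small integers \cite{Alon,Ruzsa}, and it gives $r(p,t)\ge p^{1-o(1)}$ whenever $t$ is a quotient of two integers of size $p^{o(1)}$.

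That accounts for only $p^{o(1)}$ of the $p-2$ ratios. A typical element of $\F_p$ is not a quotient of integers much smaller than $\sqrt p$. For such a ratio the carries in Behrend's digit expansion cannot be controlled, and the best lower bound we have found in the literature is the greedy one, of order $\sqrt p$ (see \cite{Ruzsa}).

Haymaker, Tait, and Timmons \cite{HTT} met this difficulty while constructing hypergraphs of girth five, where square roots modulo $p$ appear as coefficients. They posed the following problem. We state it with the degenerate equations $ab(a+b)=0$ left out.

\begin{question}[{\cite[Question 6.1]{HTT}}]\label{q:HTT}
Is it true that for every $\epsilon>0$, every sufficiently large prime $p$, and every $t\in\F_p\setminus\{0,1\}$, one has $r(p,t)>p^{1-\epsilon}$?
\end{question}

The particular ratios that occur in \cite{HTT} are reductions of fixed real algebraic numbers. In recent work on codes of fixed distance, Yekhanin \cite{Yekhanin} treated ratios of this kind by placing Behrend's sphere in a number field with a real embedding. There the field is fixed before $p$ is chosen, so a bounded number of ratios is covered for each prime. Question \ref{q:HTT} asks for a bound that is uniform over the whole of $\F_p$.

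Some individual ratios that are not real have been studied for geometric reasons. A subset of $\C$ is $i$-free exactly when it contains no isosceles right triangle. K\'arolyi and Solymosi \cite{KS} and then Korsky \cite{Korsky} constructed large sets of this kind in the $N\times N$ grid, the latter of size $N^{2\log_5 3-o(1)}$. Equilateral triangles were considered in \cite{CPL}. In these constructions, as in those of Hametner and Solymosi \cite{HS} for equations in four variables, the exponent stays well below the trivial upper bound.

\subsection{Our results}

We give a Behrend-type construction that does not need $t$ to be small, or to be the reduction of any particular real number. It works as long as $t$ is \emph{not} a root of a small integer polynomial, so it complements the earlier constructions. It has the following consequences.

\begin{itemize}
\item Question \ref{q:HTT} has a positive answer for all but $O_\epsilon(1)$ ratios $t$ (Theorem \ref{thm:main}). For a positive proportion of the primes it has a positive answer for every $t$ (Corollary \ref{cor:primes}).
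\item For almost every $t$, a bound of the same shape as Behrend's holds (Theorem \ref{thm:almost all}).
\item What is left of Question \ref{q:HTT} is equivalent to a problem in characteristic zero that does not involve $p$ (Theorem \ref{thm:exponent}).
\item In the integer grid, all but finitely many triangle shapes can be avoided by a set of nearly full exponent (Corollary \ref{cor:triangles}).
\end{itemize}

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a finite set $\mathcal F_\epsilon$ of irreducible polynomials in $\Z[T]$, none of which has a real root, with the following property. If $p$ is a sufficiently large prime and $t\in\F_p\setminus\{0,1\}$ is not a root of any member of $\mathcal F_\epsilon$, then
\[
r(p,t)>p^{1-\epsilon}.
\]
\end{theorem}

\begin{corollary}\label{cor:primes}
For every $\epsilon>0$ there is a set of primes of positive density such that, for each $p$ in this set, $r(p,t)>p^{1-\epsilon}$ holds for all $t\in\F_p\setminus\{0,1\}$.
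\end{corollary}

Allowing more exceptions gives a stronger bound, which is valid in every finite field.

\begin{theorem}\label{thm:almost all}
There is an absolute constant $C$ such that the following holds for every prime power $q=p^k$. For all but at most $\sqrt q$ ratios $t\in\F_q\setminus\{0,1\}$, the field $\F_q$ can be partitioned into at most $\exp(C(\sqrt{\log q}+k))$ sets that are $t$-free. In particular, for these $t$,
\[
r(q,t)\ge q\exp\left(-C\left(\sqrt{\log q}+k\right)\right).
\]
\end{theorem}

The term $k$ is necessary. The tricolored form \cite{BCCGNSU} of the Ellenberg--Gijswijt theorem \cite{EG} gives $r(q,t)\le 3q\cdot 0.95^k$ for every ratio $t$. So when $k$ is large and $k\ge\log p$, Theorem \ref{thm:almost all} determines $\log(q/r(q,t))$ up to a constant factor for almost all $t$.

To describe the exceptional ratios, let $\theta\in\C\setminus\{0,1\}$ be algebraic of degree $n$. Let $f_\theta\in\Z[T]$ be its primitive minimal polynomial, with leading coefficient $c>0$. Put $\alpha=c\theta$ and
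\[
I_N=\{x_0+x_1\alpha+\dots+x_{n-1}\alpha^{n-1}: x_j\in\{0,1,\dots,N-1\}\}.
\]
Let $\rho_\theta(N)$ be the largest size of a $\theta$-free subset of $I_N$.

\begin{theorem}\label{thm:exponent}
For every algebraic $\theta\ne0,1$, the limit
\[
\gamma(\theta)=\lim_{N\to\infty}\frac{\log\rho_\theta(N)}{\log|I_N|}
\]
exists, and the following hold.
\begin{enumerate}[(a)]
\item If $t\in\F_p$ is a root of $f_\theta$, then $r(p,t)=p^{\gamma(\theta)+o(1)}$ as $p\to\infty$.
\item We have $\gamma(\theta)\ge2/3$, and $\gamma(\theta)=1$ if $\theta$ has a real conjugate.
\item For each $\epsilon>0$, only finitely many algebraic numbers $\theta$ have $\gamma(\theta)<1-\epsilon$.
\item $\displaystyle\liminf_{p\to\infty}\ \min_{t\ne0,1}\frac{\log r(p,t)}{\log p}=\min_\theta\gamma(\theta)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) use known ideas, and the new content is in (c) and (d). By (b) and (d), the bound $r(p,t)\ge p^{2/3-o(1)}$ holds uniformly for all ratios. Part (c) has a geometric consequence.

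\begin{corollary}\label{cor:triangles}
Let $\epsilon>0$. For every nondegenerate triangle $\Delta$ outside finitely many similarity classes, and every $N$ that is sufficiently large in terms of $\Delta$ and $\epsilon$, there is a subset of $\{1,\dots,N\}^2$ with more than $N^{2-\epsilon}$ points that contains no triangle similar to $\Delta$.
\end{corollary}

Our results stop short of a complete answer to Question \ref{q:HTT}. By Theorem \ref{thm:exponent}, the answer is yes if and only if $\gamma(\theta)=1$ for every algebraic $\theta$ with no real conjugate. We do not determine $\gamma(\theta)$ for any such $\theta$.

Section \ref{sec:setup} explains the idea of the construction. Section \ref{sec:generic} carries it out and proves Theorem \ref{thm:almost all}. Section \ref{sec:algebraic} deals with algebraic ratios and proves Theorems \ref{thm:main} and \ref{thm:exponent} and Corollary \ref{cor:primes}. Corollary \ref{cor:triangles} is proved in Section \ref{sec:triangles}, and the last section discusses the remaining cases.

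\section{Ratios as symmetric matrices}\label{sec:setup}

\subsection{A matrix form of Behrend's identity}

Behrend's argument rests on the strict convexity of $\|X\|^2$, where $\|\cdot\|$ is the Euclidean norm. The same argument works when the ratio is a symmetric matrix, provided that two quadratic forms are used.

\begin{proposition}\label{prop:identity}
Let $S$ be a real symmetric $d\times d$ matrix. Let $X,Y,Z\in\R^d$, and put $U=Y-X$ and $V=Z-X$. Then
\[
\left(\|Z\|^2-\|X\|^2\right)+\left(\langle Y,SY\rangle-\langle X,SX\rangle\right)
=2\langle X,V+SU\rangle+\|V\|^2+\langle U,SU\rangle .
\]
\end{proposition}

\begin{proof}
The first difference is $2\langle X,V\rangle+\|V\|^2$. Since $S$ is symmetric, the second is $2\langle X,SU\rangle+\langle U,SU\rangle$.
\end{proof}

Suppose that $S$ is positive definite and $V=-SU$. If both quadratic forms are constant on $\{X,Y,Z\}$, then the proposition forces $X=Y=Z$. The case $S=I$ is Behrend's. We therefore look for real coordinates on $\F_q$ in which multiplication by $-t$ acts like a positive definite symmetric matrix with small integer entries.

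\subsection{A three-term recurrence}

Define polynomials $P_j\in\Z[T]$ by $P_{-1}=0$, $P_0=1$, and
\begin{equation}\label{eq:recurrence}
TP_j+P_{j-1}+3P_j+P_{j+1}=0\qquad(j\ge0).
\end{equation}
Up to a change of variable, these are the Chebyshev polynomials of the second kind. For $j\ge0$, the polynomial $P_j$ has degree $j$ and leading coefficient $(-1)^j$.

Attach to $x\in\F_q$ the coordinates $P_0(t)x,\dots,P_{d-1}(t)x$. By \eqref{eq:recurrence}, multiplication by $-t$ acts on them through the $d\times d$ matrix
\begin{equation}\label{eq:S}
S=\begin{pmatrix}
3&1&&\\
1&3&\ddots&\\
&\ddots&\ddots&1\\
&&1&3
\end{pmatrix},
\end{equation}
apart from one extra term $P_d(t)x$ in the last row. This matrix does not depend on $t$. For all $U\in\R^d$ it satisfies
\begin{equation}\label{eq:positive}
\langle U,SU\rangle=3\sum_{j=0}^{d-1}U_j^2+2\sum_{j=0}^{d-2}U_jU_{j+1}\ge\|U\|^2 .
\end{equation}

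We will fix the extra term and the two quadratic forms to high precision. This means paying for three real numbers, and in return Proposition \ref{prop:identity} makes all $d$ coordinates of $y-x$ small. The trade is a good one when these $d$ coordinates behave independently, which is the purpose of the next definition.

\begin{definition}\label{def:generic}
Let $d\ge2$ and $m=3\cdot2^d$. Let $\mathcal G_d$ be the set of nonzero polynomials $\sum_{j=0}^{d-1}n_jP_j$ with $n_j\in\Z$ and $|n_j|<m$. An element of a field is \emph{$d$-generic} if it is not a root of any member of $\mathcal G_d$.
\end{definition}

\begin{proposition}\label{prop:count}
If $\F_q$ has characteristic $p\ge3\cdot2^d$, then all but at most $2^{3d^2}$ of its elements are $d$-generic.
\end{proposition}

\begin{proof}
A member of $\mathcal G_d$ has degree less than $d$. Its leading coefficient is $\pm n_j$ for the last nonzero $n_j$, so it remains nonzero modulo $p$. The total number of roots is therefore at most $d(2m)^d=d\,6^d2^{d^2}\le 2^{4d+d^2}\le2^{3d^2}$.
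\end{proof}

\section{Generic ratios}\label{sec:generic}

The goal of this section is the following statement, on which all of our results depend.

\begin{theorem}\label{thm:generic}
Let $d\ge2$ and let $t\in\F_q\setminus\{0,1\}$ be $d$-generic. Then $\F_q$ can be partitioned into at most $2^{22d}q^{22/d}$ sets that are $t$-free.
\end{theorem}

Until this theorem is proved, $d$ and $t$ are as in its statement and $m=3\cdot2^d$.

\subsection{Tools from Fourier analysis}

Let $p$ be the characteristic of $\F_q$. For $x\in\F_q$, regard the trace $\operatorname{Tr}_{\F_q/\F_p}(x)$ as an integer in $\{0,\dots,p-1\}$, and put
\[
\tau(x)=\frac{\operatorname{Tr}_{\F_q/\F_p}(x)}{p}\in[0,1).
\]
The map $\tau$ is additive modulo $1$, and $x\mapsto e^{2\pi i\tau(x)}$ is a nontrivial additive character. For $0\le j\le d$, let
\[
\phi_j(x)=\tau(P_j(t)x).
\]
Consider the Bohr set
\[
B=\left\{u\in\F_q:\dist(\phi_j(u),\Z)\le\frac1{2m}\ \text{ for }0\le j\le d-1\right\}.
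\]

\begin{lemma}\label{lem:bohr}
We have $|B|\le2^{-d^2}q$.
\end{lemma}

\begin{proof}
We use the Fej\'er kernel
\[
F(\beta)=\left|\frac1m\sum_{a=0}^{m-1}e^{2\pi ia\beta}\right|^2=\sum_{|n|<m}\frac{m-|n|}{m^2}\,e^{2\pi in\beta}.
\]
If $|\beta|\le1/(2m)$, then $|\sin\pi m\beta|\ge2m|\beta|$ and $|\sin\pi\beta|\le\pi|\beta|$, so $F(\beta)\ge4/\pi^2>1/3$. Since $F$ is nonnegative and has period $1$,
\[
3^{-d}|B|\le\sum_{u\in\F_q}\prod_{j=0}^{d-1}F(\phi_j(u)).
\]
Expand the product. The term indexed by $(n_0,\dots,n_{d-1})$ sums to zero over $u$ unless $\sum_jn_jP_j(t)=0$. As $t$ is $d$-generic, this happens only when every $n_j$ is $0$. The right side therefore equals $qm^{-d}$, and $|B|\le(3/m)^dq=2^{-d^2}q$.
\end{proof}

\subsection{A coloring from two quadratic forms}

As in the version of Behrend's construction due to Green and Wolf \cite{GW}, we work with fractional parts and thin shells in place of digits and spheres. With $S$ as in \eqref{eq:S}, define
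\[
\Phi(x)=(\phi_0(x),\dots,\phi_{d-1}(x))\in[0,1)^d,
\]
and
\[
Q_1(x)=\|\Phi(x)\|^2\in[0,d),\qquad Q_2(x)=\langle\Phi(x),S\Phi(x)\rangle\in[0,5d).
\]
Let $\delta=1/(16m^2)$. The color of $x\in\F_q$ is the list
\[
\chi(x)=\left(\lfloor6\phi_0(x)\rfloor,\dots,\lfloor6\phi_{d-1}(x)\rfloor,\ \left\lfloor\frac{\phi_d(x)}\delta\right\rfloor,\ \left\lfloor\frac{Q_1(x)}\delta\right\rfloor,\ \left\lfloor\frac{Q_2(x)}\delta\right\rfloor\right).
\]
The number of colors is at most
\begin{equation}\label{eq:colors}
6^d\cdot\frac1\delta\cdot\frac d\delta\cdot\frac{5d}\delta=5\cdot2^{12}\cdot3^6\cdot d^2\,384^d\le2^{22d}.
\end{equation}
Here we used that $5\cdot2^{12}\cdot3^6<2^{24}\le2^{12d}$ and $d^2384^d\le2^{10d}$ for $d\ge2$.

\subsection{Monochromatic triples}

\begin{lemma}\label{lem:mono}
If $(x,y,z)$ is a $t$-triple and $\chi(x)=\chi(y)=\chi(z)$, then $y-x\in B$.
\end{lemma}

\begin{proof}
Let $u=y-x$, so that $z-x=tu$. For $0\le j\le d$, define real numbers
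\[
U_j=\phi_j(y)-\phi_j(x),\qquad V_j=\phi_j(z)-\phi_j(x),
\]
and put $U_{-1}=0$. Modulo $1$, we have $U_j\equiv\tau(P_j(t)u)$ and $V_j\equiv\tau(tP_j(t)u)$. Since the three colors agree, $|U_j|,|V_j|<1/6$ for $j\le d-1$, and $|U_d|<\delta<1/6$.

Evaluate \eqref{eq:recurrence} at $t$, multiply by $u$, and apply $\tau$. This shows that for $0\le j\le d-1$ the number
\[
V_j+U_{j-1}+3U_j+U_{j+1}
\]
is an integer. Its absolute value is less than $(1+1+3+1)/6=1$, so it is zero. In terms of the vectors $U=\Phi(y)-\Phi(x)$ and $V=\Phi(z)-\Phi(x)$, this says that
\[
V+SU=(0,\dots,0,-U_d).
\]
Proposition \ref{prop:identity} now gives
\[
\|V\|^2+\langle U,SU\rangle=\left(Q_1(z)-Q_1(x)\right)+\left(Q_2(y)-Q_2(x)\right)+2\phi_{d-1}(x)U_d<4\delta .
\]
By \eqref{eq:positive}, $\|U\|^2<4\delta=1/(2m)^2$. Hence $\dist(\phi_j(u),\Z)\le|U_j|<1/(2m)$ for all $j\le d-1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:generic} and \ref{thm:almost all}}

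\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $h=\lceil(\log_2q)/d^2\rceil$, and choose $\xi_1,\dots,\xi_h\in\F_q$ independently and uniformly at random. For a fixed $u\ne0$, Lemma \ref{lem:bohr} shows that all of $\xi_1u,\dots,\xi_hu$ lie in $B$ with probability at most $2^{-d^2h}\le1/q$. There are $q-1$ such $u$, so we may fix $\xi_1,\dots,\xi_h$ for which this happens for no nonzero $u$.

Partition $\F_q$ according to the value of $(\chi(\xi_1x),\dots,\chi(\xi_hx))$. By \eqref{eq:colors}, the number of parts is at most $2^{22dh}\le2^{22d}q^{22/d}$. Suppose that a $t$-triple $(x,y,z)$ lies in one part. For each $\ell$, the $t$-triple $(\xi_\ell x,\xi_\ell y,\xi_\ell z)$ is monochromatic under $\chi$, so $\xi_\ell(y-x)\in B$ by Lemma \ref{lem:mono}. Therefore $y=x$ and the triple is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost all}]
Let
\[
d=\min\left\{\left\lfloor\sqrt{(\log_2q)/6}\right\rfloor,\ \lfloor\log_2(p/3)\rfloor\right\}.
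\]
If $d<2$, then $q<2^{24}$ or $p<12$. In either case $\log q=O(k)$, and the partition into single points suffices.

Suppose that $d\ge2$. By Proposition \ref{prop:count}, all but at most $2^{3d^2}\le\sqrt q$ ratios are $d$-generic. For these, Theorem \ref{thm:generic} gives a partition into $t$-free sets, and the logarithm of the number of parts is
\[
O\left(d+\frac{\log q}d\right)=O\left(\sqrt{\log q}+\frac{\log q}{\log p}\right)=O\left(\sqrt{\log q}+k\right).
\]
The largest part gives the bound on $r(q,t)$.
\end{proof}

\section{Algebraic ratios}\label{sec:algebraic}

The set $\mathcal G_d$ is finite and does not depend on $p$. So a ratio that is missed by Theorem \ref{thm:generic} comes from one of finitely many algebraic numbers, and we can study these one at a time.

\subsection{Tools from number theory}

Fix an algebraic number $\theta\ne0,1$, and let $n$, $f_\theta$, $c$, $\alpha$, and $I_N$ be as in the introduction. In this subsection and the next, constants may depend on $\theta$. The number $\alpha$ is an algebraic integer with minimal polynomial $c^{n-1}f_\theta(T/c)$, so the ring $R=\Z[\alpha]$ has the $\Z$-basis $1,\alpha,\dots,\alpha^{n-1}$. Write $|w|_\infty$ for the largest absolute value of a coordinate of $w\in R$ in this basis.

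The $\theta$-triples in $R$ are the zeros of
\[
L(x,y,z)=c(z-x)-\alpha(y-x).
\]
Choose an integer $\kappa\ge2$ such that $|L(x,y,z)|_\infty<\kappa N$ for all $N$ and all $x,y,z\in I_N$.

The next two lemmas are standard in form. Similar statements appear in \cite{HS} and \cite{Yekhanin}, respectively.

\begin{lemma}\label{lem:digits}
If $A\subset I_M^D$ is $\theta$-free, then $\rho_\theta((\kappa M)^D)\ge|A|$. Moreover, the limit $\gamma(\theta)$ exists.
\end{lemma}

\begin{proof}
Let $b=\kappa M$. The map $\psi(x_0,\dots,x_{D-1})=\sum_jb^jx_j$ sends $I_M^D$ injectively into $I_{b^D}$. For $x,y,z\in I_M^D$,
\[
L(\psi(x),\psi(y),\psi(z))=\sum_{j=0}^{D-1}b^jL(x_j,y_j,z_j).
\]
Suppose that this is zero. If some $L(x_j,y_j,z_j)$ were nonzero, the first such term would lie in $bR$, although its coordinates are less than $b$ in absolute value. So all of them vanish, and $(x,y,z)$ is a $\theta$-triple. Hence $\psi(A)$ is $\theta$-free.

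A Cartesian power of a $\theta$-free set is $\theta$-free, so $\rho_\theta((\kappa M)^D)\ge\rho_\theta(M)^D$. Since $\rho_\theta$ is nondecreasing, it follows that
\[
\liminf_{N\to\infty}\frac{\log\rho_\theta(N)}{n\log N}\ge\frac{\log\rho_\theta(M)}{n\log(\kappa M)}
\]
for every $M$. Taking the upper limit as $M\to\infty$ shows that $\gamma(\theta)$ exists.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $p$ be a sufficiently large prime and let $t\in\F_p$ be a root of $f_\theta$. Then $t\ne0,1$. Furthermore, there are an integer $N$ with $N^n=\Theta(p)$ and an injection $\pi:I_N\to\F_p$ such that $(x,y,z)$ is a $\theta$-triple if and only if $(\pi(x),\pi(y),\pi(z))$ is a $t$-triple. Consequently,
\[
r(p,t)=\Theta(\rho_\theta(N))=p^{\gamma(\theta)+o(1)} .
\]
\end{lemma}

\begin{proof}
Take $p$ larger than the nonzero integer $|cf_\theta(0)f_\theta(1)|$. Then $t\ne0,1$, and $c$ is invertible modulo $p$. Let $\pi:R\to\F_p$ be the ring homomorphism with $\pi(\alpha)=ct$. Its kernel has index $p$. If $w\ne0$ is in the kernel, then so is $wR$, and therefore
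\[
p\le[R:wR]=|\operatorname{Norm}_{\Q(\alpha)/\Q}(w)|=O(|w|_\infty^n).
\]
Thus $|w|_\infty\ge c_0p^{1/n}$ for some constant $c_0>0$.

Let $N=\lfloor c_0p^{1/n}/\kappa\rfloor$. Then $\pi$ is injective on $I_N$. For $x,y,z\in I_N$, we have $L(x,y,z)=0$ if and only if $\pi(L(x,y,z))=0$. Since
\[
\pi(L(x,y,z))=c\left(\pi(z)-\pi(x)-t(\pi(y)-\pi(x))\right),
\]
the triples correspond as claimed. In particular, $r(p,t)\ge\rho_\theta(N)$.

Conversely, let $A\subset\F_p$ be $t$-free. Some translate of $A$ contains at least $|A|N^n/p$ points of $\pi(I_N)$, and their preimages in $I_N$ form a $\theta$-free set. Hence $r(p,t)\le(p/N^n)\rho_\theta(N)$.
\end{proof}

We will also use the elementary fact that a nonconstant integer polynomial has a root modulo infinitely many primes.

\subsection{Sets from spheres and elliptic quadrics}

The first proposition below is Behrend's argument over a number field, in the manner of Yekhanin \cite{Yekhanin}.

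\begin{proposition}\label{prop:real}
If $\theta$ has a real conjugate, then $\gamma(\theta)=1$.
\end{proposition}

\begin{proof}
Let $\sigma:\Q(\theta)\to\R$ be a field embedding, and fix $D\ge3$. The function $x\mapsto\sum_jx_j^2\in R$ takes $O_D(M^{2n})$ values on $I_M^D$. It therefore has a level set $A$ with $|A|=\Omega_D(M^{n(D-2)})$.

Applying $\sigma$ to each coordinate maps $A$ injectively into a sphere in $\R^D$. A nontrivial $\theta$-triple in $A$ would give three distinct collinear points of this sphere, so $A$ is $\theta$-free. Using Lemma \ref{lem:digits} and letting $M\to\infty$, we get $\gamma(\theta)\ge1-2/D$. This holds for every $D$, and clearly $\gamma(\theta)\le1$.
\end{proof}

\begin{proposition}\label{prop:two thirds}
For every algebraic $\theta\ne0,1$, we have $\gamma(\theta)\ge2/3$.
\end{proposition}

\begin{proof}
Let $p$, $t$, $N$, and $\pi$ be as in Lemma \ref{lem:transfer}, with $p$ odd. Choose a nonsquare $\nu\in\F_p$ and let $Q(a,b)=a^2-\nu b^2$. This form vanishes only at $(0,0)$. Every $t$-triple in $\F_p^2$ satisfies
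\[
(1-t)Q(x)+tQ(y)-Q(z)=t(1-t)Q(y-x),
\]
so the quadric $\{(x,Q(x)):x\in\F_p^2\}\subset\F_p^3$ is $t$-free.

Some translate of the quadric contains at least $N^{3n}/p=\Omega(N^{2n})$ points of $\pi(I_N)^3$. Their preimages form a $\theta$-free subset of $I_N^3$. By Lemma \ref{lem:digits}, $\rho_\theta((\kappa N)^3)=\Omega(N^{2n})$. This holds for infinitely many $N$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:primes}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $d\ge2$ with $22/d<\epsilon$. Write each member of $\mathcal G_d$ as an integer times a product of nonconstant primitive irreducible polynomials with positive leading coefficients. Let $\mathcal F$ be the finite set of irreducible polynomials that occur, and let $\mathcal F_\epsilon$ consist of those with no real root.

Let $p$ be large, and let $t\in\F_p\setminus\{0,1\}$ be a root of no member of $\mathcal F_\epsilon$.

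\medskip\noindent\textbf{Case 1:} $t$ is $d$-generic.

\smallskip
By Theorem \ref{thm:generic}, $r(p,t)\ge2^{-22d}p^{1-22/d}$. This exceeds $p^{1-\epsilon}$ once $p$ is large in terms of $\epsilon$.

\medskip\noindent\textbf{Case 2:} $t$ is not $d$-generic.

\smallskip
Since $p$ is large, it divides none of the integer factors, so $t$ is a root of some $f\in\mathcal F$. By assumption, $f$ has a real root $\theta$. Also $f$ is neither $T$ nor $T-1$, because $t\ne0,1$. Thus $\theta\ne0,1$ and $f=f_\theta$. Lemma \ref{lem:transfer} and Proposition \ref{prop:real} give $r(p,t)>p^{1-\epsilon}$ once $p$ is large in terms of $f$ and $\epsilon$. As $\mathcal F$ is finite, one threshold serves for all $f$.
\end{proof}

For the corollary, we choose primes at which the polynomials with no real root have no root at all. Yekhanin \cite{Yekhanin} uses Chebotarev's theorem for a similar purpose.

\medskip

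\begin{proof}[Proof of Corollary \ref{cor:primes}]
Let $E\subset\C$ be the field generated by all roots of all members of $\mathcal F_\epsilon$, and let $\iota\in\operatorname{Gal}(E/\Q)$ be complex conjugation. By the Chebotarev density theorem (see \cite{SL}), the unramified primes whose Frobenius class contains $\iota$ have density at least $1/[E:\Q]$.

Let $p$ be such a prime, and suppose that it divides neither the leading coefficient nor the discriminant of $f\in\mathcal F_\epsilon$. Then the number of roots of $f$ in $\F_p$ equals the number of complex roots of $f$ fixed by $\iota$, which is zero. So after finitely many of these primes are discarded, Theorem \ref{thm:main} applies to every $t\ne0,1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}

The limit exists by Lemma \ref{lem:digits}. Part (a) is Lemma \ref{lem:transfer}, and part (b) is Propositions \ref{prop:real} and \ref{prop:two thirds}.

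For part (c), suppose that $\theta$ is $d$-generic as an element of $\C$. Then $f_\theta$ is coprime in $\Q[T]$ to each $g\in\mathcal G_d$. So the ideal generated by $f_\theta$ and $g$ in $\Z[T]$ contains a nonzero integer. It follows that for all large $p$, every root $t\in\F_p$ of $f_\theta$ is $d$-generic. Such roots exist for infinitely many $p$. Comparing Theorem \ref{thm:generic} with part (a), we obtain
\begin{equation}\label{eq:gamma}
\gamma(\theta)\ge1-\frac{22}d .
\end{equation}
Only finitely many complex numbers fail to be $d$-generic. Taking $d\ge\max\{2,22/\epsilon\}$ proves (c).

For part (d), let $\gamma^*=\inf_\theta\gamma(\theta)$. The infimum is attained: this follows from (c) if $\gamma^*<1$, and it is clear if $\gamma^*=1$. By (a), the lower limit in (d) is at most $\gamma^*$. For the other direction, fix $\epsilon>0$ and let $p$ be large. Each ratio $t$ either has $r(p,t)>p^{1-\epsilon}$, by Theorem \ref{thm:main}, or is a root of one of the finitely many members of $\mathcal F_\epsilon$. In the second case, (a) gives $r(p,t)>p^{\gamma^*-\epsilon}$. The lower limit is therefore at least $\gamma^*-\epsilon$ for every $\epsilon>0$, which completes the proof.

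\begin{remark}
An algebraic number of degree $n\ge2$ is $n$-generic, so \eqref{eq:gamma} gives the explicit bound $\gamma(\theta)\ge1-22/n$. This applies, for example, to roots of unity of large order.
\end{remark}

\section{Similar triangles from finite fields}\label{sec:triangles}

We now apply Theorem \ref{thm:exponent}(c), which came from a construction in $\F_p$, to point sets in the plane.

\medskip

\begin{proof}[Proof of Corollary \ref{cor:triangles}]
Identify $\Z^2$ with $\Z[i]$. The triangle $\Delta$ is similar to one with vertices $0,1,\theta$ for some $\theta\in\C\setminus\R$. A set contains a triangle similar to $\Delta$ if and only if it contains a nontrivial $\theta$-triple or a nontrivial $\bar\theta$-triple. If $\theta\notin\Q(i)$, then the whole grid contains neither, so assume that $\theta\in\Q(i)$. By Theorem \ref{thm:exponent}(c), after excluding finitely many similarity classes we have $\gamma(\theta)>1-\epsilon/4$.

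The number $\alpha$ is an algebraic integer in $\Q(i)$, so $I_M\subset\Z[i]$. Choose $M=\Theta_\theta(N)$ such that a translate of $I_M$ lies in the $N\times N$ grid. Let $A\subset I_M$ be $\theta$-free with $|A|=M^{2\gamma(\theta)+o(1)}$. Its complex conjugate $\bar A$ is $\bar\theta$-free. The difference set $A-\bar A$ has $O_\theta(M^2)$ elements, so some $w\in\Z[i]$ satisfies
\[
|A\cap(\bar A+w)|=\Omega_\theta\left(\frac{|A|^2}{M^2}\right)=N^{4\gamma(\theta)-2+o(1)} .
\]
This set is both $\theta$-free and $\bar\theta$-free, and $4\gamma(\theta)-2>2-\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that large coefficients are not an obstacle to Behrend-type constructions in $\F_p$. For a given $\epsilon$, Question \ref{q:HTT} can fail only at the reductions of finitely many algebraic numbers with no real conjugate. By Theorem \ref{thm:exponent}, it is equivalent to the following.

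\begin{question}\label{q:imaginary}
Is $\gamma(\theta)=1$ for every algebraic number $\theta$ with no real conjugate?
\end{question}

For $\theta=i$, this asks for subsets of the $N\times N$ grid of size $N^{2-o(1)}$ with no isosceles right triangle. That is far beyond the constructions in \cite{KS,Korsky}.

The case $\theta=e^{\pi i/3}$ of equilateral triangles shows why our argument stops where it does. The left side of Proposition \ref{prop:identity} has the form $g_1(X)+g_2(Y)+g_3(Z)$ with $g_1+g_2+g_3=0$, and the argument needs it to be positive on the triples that are to be excluded. The certificates used in \cite{HS} have the same form. But the cyclic shifts of an $e^{\pi i/3}$-triple are again $e^{\pi i/3}$-triples, and such an expression sums to zero over the three shifts.

This case is also tied to progressions with restricted differences. Let $\omega=e^{2\pi i/3}$, and map $\F_3^n$ to $\Z[\omega]$ by
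\[
(a_0,\dots,a_{n-1})\longmapsto\sum_{j=0}^{n-1}\omega^{a_j}(1-\omega)^j .
\]
(A connection between equilateral triangles and $\F_3^n$ is also used in \cite{CPL}.) If two vectors first differ in position $j$, then the difference of their images is divisible by $1-\omega$ exactly $j+1$ times. So the map is injective, and its image lies in a disc of radius $O(3^{n/2})$. A progression $a,a+s,a+2s$ with $s\in\{0,1\}^n$ is sent to three points of the form $v+w,v+\omega w,v+\omega^2w$, which form an $e^{\pi i/3}$-triple. Averaging over the translates of a largest $e^{\pi i/3}$-free subset of $I_{\lceil3^{n/2}\rceil}$, we obtain a subset of $\F_3^n$ of size
\[
3^{(\gamma(e^{\pi i/3})-o(1))n}
\]
with no nontrivial progression whose difference lies in $\{0,1\}^n$.

Hence an upper bound of the form $(3-c)^n$ for such sets, with $c>0$, would give a negative answer to Questions \ref{q:HTT} and \ref{q:imaginary}. To our knowledge, no such bound has been proved. Conlon, Fox, and Pham \cite{CFP} obtained an exponential saving for progressions in $\F_q^n$ with difference in $W^n$ whenever $q$ is odd, $0\in W$, and $|W|>(q+1)/2$. The case $q=3$ and $W=\{0,1\}$ lies just outside their range.

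\end{document}
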